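\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amssymb}

\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exmp}[Lem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cut}{cut}

\title{The Based Goresky-Hingston Coproduct via Local Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clivio's theorems on the lifted Goresky-Hingston
coproduct of a based loop space: its invariance under the fundamental group and
its behaviour under maps of manifolds. Both follow from the naturality of the cap
product and the local consistency of an orientation. We also recover the
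applications to universal coverings and to quotients of spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,x_0)$ be a closed, connected, oriented topological manifold of dimension
$n>1$. The coproduct of Goresky and Hingston \cite{GH09} and Sullivan
\cite{Sul04} cuts a based loop wherever it returns to $x_0$, and is defined
relative to the constant loop. Clivio \cite{Cli25} lifted it to the
\emph{avoiding-stick coproduct}
\[
  \lor=\lor_{\Omega M}\colon H_*(\Omega M)\to H_{1-n+*}(\Omega M\times\Omega M).
\]
An extension of the dual product that is canonical for $n>1$ had been obtained
with Floer theory by Cieliebak, Hingston and Oancea, see
\cite[Section 1]{CHO20}.

This article gives simpler proofs of the five theorems in the introduction of
\cite{Cli25}. The first two are the main ones. For $h\in\pi_1(M,x_0)$, let $T_h$
be the map on $H_*(\Omega M\times\Omega M)$ induced by
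$(\gamma_1,\gamma_2)\mapsto(\gamma_1\tau,\overline\tau\gamma_2)$, where $\tau$
is a loop representing $h$.

\begin{IntroThm}[Corollary \ref{cor:inv}]\label{thm:A}
We have $T_h\circ\lor=\lor$ for all $h\in\pi_1(M,x_0)$.
\end{IntroThm}

The second theorem extends a result of Hingston \cite[Lemma 3]{Hin10}.

\begin{IntroThm}[Proposition \ref{prop:maps}]\label{thm:B}
Let $f\colon(M,x_0)\to(N,y_0)$ be a map of closed, connected, oriented
$n$-manifolds for which $y_0$ is a regular value. Write
$f^{-1}(y_0)=\{x_0,\dots,x_k\}$ and choose paths $\tau_i$ from $x_0$ to $x_i$.
Then
\[
  \lor_{\Omega N}\circ f_*=\sum_{i=0}^k\deg(f)_{x_i}\,
  T_{[f\tau_i]}\circ(f\times f)_*\circ\lor_{\Omega M}.
\]
\end{IntroThm}

The other three are applications.

\begin{IntroThm}[Proposition \ref{prop:cover}]\label{thm:C}
Suppose that $\pi=\pi_1(M,x_0)$ is finite, and let $p\colon\widetilde M\to M$ be
the universal covering. Each $\alpha\in H_*(\Omega M)$ has a unique expression
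$\alpha=\sum_{g\in\pi}g\cdot p_*\beta_g$ with
$\beta_g\in H_*(\Omega\widetilde M)$, and
\[
  \lor_{\Omega M}(\alpha)=\sum_{g,h\in\pi}
  g\cdot T_h(p\times p)_*\lor_{\Omega\widetilde M}(\beta_g).
\]
\end{IntroThm}

\begin{IntroThm}[Proposition \ref{prop:quot}]\label{thm:D}
Let $M=S^n/G$ for a free, orientation-preserving action of a finite group $G$.
Then $H_*(\Omega M)\cong\Z[G][x]$ with $x$ central of degree $n-1$, and
\[
  \lor(gx^k)=\sum_{i+j=k-1}\ \sum_{h\in G}(-1)^{(n-1)i}\,gh^{-1}x^i\otimes hx^j.
\]
If $G\neq1$, then $n$ is odd and all signs are $+$.
\end{IntroThm}

\begin{IntroThm}[Proposition \ref{prop:free}]\label{thm:E}
Let $M=S^n/G$ be as above, with $G\neq1$. The component $\Lambda_{[g]}M$ of the
free loop space that belongs to the conjugacy class of $g$ has homology
\[
  H_m(\Lambda_{[g]}M)\cong\bigoplus_{l\geq0}H_{m-l(n-1)}(S^n/C_G(g)).
\]
\end{IntroThm}

These statements include small corrections to the printed ones. They concern the
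direction of the paths $\tau_i$, the sign for even spheres and the indexing in
Theorem \ref{thm:E}, and are explained in Remarks \ref{rem:corr} and
\ref{rem:ses}.

\subsection{The Idea of the Proof}
Clivio also cuts loops at points $x\neq x_0$, and we borrow this idea. To compare
two cutting points, he pushes the loops along an ambient isotopy and follows it
through each map in the definition of the coproduct
\cite[Lemma 3.3, Proposition 3.7]{Cli25}. Isotopies suited to the sticks must then
be constructed \cite[Corollaries 3.8 and 3.10]{Cli25}, which involves the isotopy
extension theorem of Edwards and Kirby \cite{EK71}.

No isotopy is needed if we keep the homology class fixed and vary the cohomology
class. Cutting at $x$ is the cap product of one relative class $s(\alpha)$ with
the local orientation $\omega_x$. Two points of a ball $U$ have the same local
orientation in $H^n_c(U)$, so the result is locally constant in $x$. Since paths
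can avoid a point when $n>1$, this gives Theorem \ref{thm:A}. Theorem
\ref{thm:B} is the equation $f^*\omega_y=\sum_i\deg(f)_{z_i}\,\omega_{z_i}$, where
the $z_i$ are the preimages of $y$, capped with $s(\alpha)$.

The tools are classical. Intersection with a fibre has been used in string
topology since \cite{CS99}; see \cite{Mei11} for general fibrations. The use of
local degrees in Section \ref{sec:maps} follows \cite[Lemma 4.1]{Cli25}, and the
applications are derived from the Sullivan relation as in that paper. Our
contribution is to replace the isotopies by Lemma \ref{lem:key}. From
\cite{Cli25} we assume only the definition of the coproduct.

\subsection*{Organisation of the Paper}
Section \ref{sec:def} recalls that definition. Theorem \ref{thm:A} is proved in
Subsection \ref{subsec:par} and Theorem \ref{thm:B} in Subsection
\ref{subsec:formula}; these two subsections contain the whole main argument. The
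remaining subsections treat the applications.

\subsection*{Conventions}
Manifolds are as in the first paragraph, and homology is singular with integer
coefficients. A \emph{ball} is an open subset homeomorphic to $\R^n$. A value of
$f$ is \emph{regular} if $f$ is a local homeomorphism at each of its preimages. By
compactness, it then lies in an evenly covered ball. We put $I=[0,1]$,
concatenate paths from left to right, and write $\overline\tau$ for the reverse
of $\tau$. Cap products satisfy
$(\omega\times1)\cap(a\times b)=(\omega\cap a)\times b$.

\section{The Coproduct}\label{sec:def}

In this section we fix notation and recall Clivio's construction.

\subsection{Transport and Cutting}
We write $E$ for $\Omega M$ when we regard it as a space over $M$ by means of
$e(\gamma)=\gamma(\frac12)$. A point of $E$ is a pair of half loops
$(\gamma_1,\gamma_2)$. For $A\subseteq M$ put $E_A=e^{-1}(A)$. Thus
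$E_{x_0}=\Omega M\times\Omega M$.

A path $\tau$ from $x$ to $x'$ defines the \emph{transport}
\[
  T_\tau\colon H_*(E_x)\to H_*(E_{x'}),\qquad\text{induced by }
  (\gamma_1,\gamma_2)\mapsto(\gamma_1\tau,\overline\tau\gamma_2).
\]
It depends only on the homotopy class of $\tau$ relative to the endpoints. It
respects concatenation and is the identity for constant paths.

Let $U$ be a ball containing $x$. The inclusion $E_x\to E_U$ is a homotopy
equivalence, with inverse given by appending straight segments in $U\cong\R^n$.
If $\tau$ lies in $U$, then appending initial pieces of $\tau$ shows that $a$ and
$T_\tau a$ have the same image in $H_*(E_U)$. So, for such $\tau$,
\begin{equation}\label{eq:T}
  T_\tau a=a'\quad\Longleftrightarrow\quad
  a\text{ and }a'\text{ have the same image in }H_*(E_U).
\end{equation}

Now let $U\subseteq M$ be any open set and $K\subseteq U$ a compact set. Excision
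identifies $H_*(E,E_{M\setminus K})$ with $H_*(E_U,E_{U\setminus K})$. For $c$ in
this group and $\omega\in H^n(U,U\setminus K)$, we abbreviate $e^*\omega\cap c$ to
\[
  \omega\cap c\in H_{-n+*}(E_U).
\]
The cap product is natural, so this pairing is compatible with enlarging $K$ or
$U$. In particular, if $c\in H_*(E,E_A)$ and $A\cap U=\varnothing$, then
$\omega\cap c$ depends only on the class of $\omega$ in
$H^n_c(U)=\varinjlim_KH^n(U,U\setminus K)$.

Let $\omega_x\in H^n(U,U\setminus x)$ be the local orientation at $x\in U$. For
$c\in H_*(E,E_A)$ and $x\notin A$, there is a unique class
$\cut_x(c)\in H_{-n+*}(E_x)$ such that
\begin{equation}\label{eq:cut}
  \cut_x(c)\ \text{ maps to }\ \omega_x\cap c\in H_{-n+*}(E_U)
  \quad\text{for every open }U\ni x.
\end{equation}
Indeed, this condition defines the class when $U$ is a ball, and any two
neighbourhoods of $x$ contain a common ball around $x$. The map $\cut_{x_0}$ is
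the ``trivial coproduct'' of \cite[Definition 2.3]{Cli25}.

\subsection{The Avoiding-Stick Coproduct}
Define $r\colon I\times\Omega M\to E$ by
$r(t,\gamma)=(\gamma|_{[0,t]},\gamma|_{[t,1]})$, with both pieces rescaled
linearly. Then $e(r(t,\gamma))=\gamma(t)$, so each $\alpha\in H_*(\Omega M)$ gives
a class
\[
  s(\alpha)=r_*(I\times\alpha)\in H_{1+*}(E,E_{x_0}).
\]
This class can be cut at every point except $x_0$. The stick is a device for
moving the forbidden point elsewhere.

Fix $0<\varepsilon<\frac16$ and put $J=[\varepsilon,1-\varepsilon]$. A
\emph{stick} is a straight segment $\sigma\colon[0,\varepsilon]\to M$ in a chart,
with $\sigma(0)=x_0$ and $\sigma(t)\neq x_0$ for $t>0$. Let $\Omega^\sigma M$
consist of the loops that follow $\sigma$ on $[0,\varepsilon]$ and
$\overline\sigma$ on $[1-\varepsilon,1]$. Define
$\pi_\sigma\colon\Omega M\to\Omega^\sigma M$ by
$\gamma\mapsto\sigma\overline\sigma\gamma\sigma\overline\sigma$. Retracting the
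two copies of $\sigma\overline\sigma$ shows that $\pi_\sigma$ is homotopic to the
identity as a map into $\Omega M$.

\begin{Def}\label{def:stick}
Put $s_\sigma(\alpha)=r_*(J\times(\pi_\sigma)_*\alpha)\in
H_{1+*}(E,E_{\sigma(\varepsilon)})$. The \emph{avoiding-stick coproduct} of
$\alpha$ is $\lor_\sigma(\alpha)=\cut_{x_0}(s_\sigma(\alpha))$.
\end{Def}

\begin{Rem}
This agrees with \cite[Definition 2.10]{Cli25}. There one forms
$r_*(I\times(\pi_\sigma)_*\alpha)$ in $r(I\times\Omega^\sigma M)$, relative to
$E_{M\setminus x_0}\cup\mathcal H$, where $\mathcal H$ consists of the loops with
a constant half. One takes its preimage in the homology of
$r((\varepsilon,1-\varepsilon)\times\Omega^\sigma M)$ relative to
$E_{M\setminus x_0}$, and applies $\cut_{x_0}$.

To compare, represent $(\pi_\sigma)_*\alpha$ by a cycle $b$. By compactness, some
closed interval $J'\subset(\varepsilon,1-\varepsilon)$ contains in its interior
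every $t\in(0,1)$ at which a loop in the support of $b$ visits $x_0$. Then
$r_*(J'\times b)$ represents the required preimage, and it is homologous to
$r_*(J\times b)$ relative to $E_{M\setminus x_0}$.
\end{Rem}

\section{Cutting at All Points}

In this section we show that the cuts at different points determine one another.

\subsection{Parallel Families}\label{subsec:par}
Call a family of classes $a_x\in H_*(E_x)$, $x\in M$, \emph{parallel} if
$T_\tau a_x=a_{x'}$ for every path $\tau$ from $x$ to $x'$. Two parallel families
that agree at one point are equal.

\begin{Lem}\label{lem:key}
Let $z\in M$ and $c\in H_*(E,E_z)$. The classes $\cut_x(c)$, $x\neq z$, extend
uniquely to a parallel family on $M$.
\end{Lem}

\begin{proof}
Let $\tau$ be a path from $x$ to $x'$, where $x,x'\neq z$. We claim that
$T_\tau\cut_x(c)=\cut_{x'}(c)$. Since $n>1$, a punctured ball around $z$ is path
connected, so we may homotope $\tau$ off $z$. After subdividing, we may assume
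that $\tau$ lies in a ball $U$ with $z\notin U$.

Take a closed round disc $K\subset U$ containing $x$ and $x'$. By the definition
of an orientation, $\omega_x$ and $\omega_{x'}$ have the same image in
$H^n(U,U\setminus K)$. Hence $\omega_x\cap c=\omega_{x'}\cap c$ in $H_*(E_U)$, and
the claim follows from \eqref{eq:cut} and \eqref{eq:T}.

Finally, choose a path $\rho$ from some $x\neq z$ to $z$. The value at $z$ has to
be $T_\rho\cut_x(c)$. This choice works, because composing with $\rho$ or
$\overline\rho$ reduces paths that end or start at $z$ to the claim.
\end{proof}

We write $(\lor^x\alpha)_{x\in M}$ for the parallel family determined by
$s(\alpha)$. Thus $\lor^x\alpha=\cut_x(s(\alpha))$ for $x\neq x_0$.

\begin{Prop}\label{prop:stick}
We have $\lor_\sigma=\lor^{x_0}$ for every stick $\sigma$. In particular,
$\lor=\lor_\sigma$ does not depend on $\sigma$.
\end{Prop}

\begin{proof}
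Let $A$ be the image of $\sigma$. The map $r$ sends
$([0,\varepsilon]\cup[1-\varepsilon,1])\times\Omega^\sigma M$ into $E_A$. So
$s_\sigma(\alpha)$ and $s(\alpha)$ have the same image in $H_*(E,E_A)$. Their
parallel families therefore agree at any point outside $A$, and hence at $x_0$.
\end{proof}

\begin{Cor}\label{cor:inv}
We have $T_h\circ\lor=\lor$ for all $h\in\pi_1(M,x_0)$. If $\pi_1(M,x_0)$ is
infinite, then $\lor=0$.
\end{Cor}

\begin{proof}
The class $\lor\alpha$ is the value at $x_0$ of a parallel family, so it is fixed
by transport along loops. The fundamental group permutes the path components of
$\Omega M\times\Omega M$ freely, and a homology class is supported on finitely
many of them. This gives the second statement.
\end{proof}

\subsection{The Sullivan Relation}
This subsection is needed only for the applications. Loops act on $E$ by
$a\cdot(\gamma_1,\gamma_2)=(a\gamma_1,\gamma_2)$ and
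$(\gamma_1,\gamma_2)\cdot b=(\gamma_1,\gamma_2b)$. Both actions preserve $e$, and
on homology they commute with transport.

\begin{Prop}[{cf.\ \cite[Proposition 3.13]{Cli25}}]\label{prop:sull}
For $\alpha,\beta\in H_*(\Omega M)$ we have
\[
  \lor(\alpha\beta)=\lor(\alpha)\cdot\beta
  +(-1)^{(n-1)|\alpha|}\,\alpha\cdot\lor(\beta).
\]
\end{Prop}

\begin{proof}
Up to reparametrising the two halves, $r(t,ab)$ equals $r(2t,a)\cdot b$ for
$t\leq\frac12$ and $a\cdot r(2t-1,b)$ for $t\geq\frac12$. Linear interpolation
between the parametrisations gives homotopies that preserve $e$. Splitting $I$ at
$\frac12$, we obtain
\[
  s(\alpha\beta)=s(\alpha)\cdot\beta+(-1)^{|\alpha|}\alpha\cdot s(\beta)
  \quad\text{in }H_*(E,E_{x_0}).
\]
Let $x\neq x_0$. As the actions preserve $e$, naturality of the cap product gives
$\cut_x(c\cdot\beta)=\cut_x(c)\cdot\beta$ and
$\cut_x(\alpha\cdot c)=(-1)^{n|\alpha|}\alpha\cdot\cut_x(c)$. This proves the
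relation for $\lor^x$. Now transport it to $x_0$.
\end{proof}

\begin{Exmp}[Spheres]\label{ex:sphere}
By \cite{BS53}, $H_*(\Omega S^n)=\Z[u]$ with $|u|=n-1$, and the homology
suspension $e_*s$ takes $u$ to the fundamental class $[S^n]$. For $z\neq x_0$ the
fibre $E_z$ is path connected, and $\lor^zu\in H_0(E_z)=\Z$ is the number
\[
  \langle e^*\omega_z,s(u)\rangle=\langle\omega_z,[S^n]\rangle=1.
\]
Hence $\lor(u)=1\times1$. By Proposition \ref{prop:sull} and induction,
$\lor(u^k)=\sum_{i+j=k-1}(-1)^{(n-1)i}u^i\times u^j$.
\end{Exmp}

\section{Maps of Manifolds}\label{sec:maps}

In this section $f\colon(M,x_0)\to(N,y_0)$ is a continuous map of $n$-manifolds,
and $E'$ denotes $\Omega N$ as a space over $N$. Composition with $f$ is a map
$E\to E'$ covering $f$, which restricts to $f\times f$ on $E_{x_0}$. The
definitions give $f_*\circ s=s\circ f_*$ and
$f_*\circ T_\tau=T_{f\tau}\circ f_*$.

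\subsection{The Formula}\label{subsec:formula}

\begin{Lem}\label{lem:nat}
Let $V\subseteq N\setminus y_0$ be a ball and $y\in V$. Suppose that
$f^*\omega_y=\sum_im_i\,\omega_{z_i}$ in $H^n_c(f^{-1}V)$, with $m_i\in\Z$ and
$z_i\in f^{-1}V$. Then $\lor^yf_*\alpha$ and $\sum_im_if_*\lor^{z_i}\alpha$ have
the same image in $H_*(E'_V)$.
\end{Lem}

\begin{proof}
The set $f^{-1}V$ does not contain $x_0$, so $s(\alpha)$ can be capped with its
compactly supported classes. By naturality of the cap product,
\[
  \omega_y\cap s(f_*\alpha)=f_*\bigl(f^*\omega_y\cap s(\alpha)\bigr)
  =\sum_im_i\,f_*\bigl(\omega_{z_i}\cap s(\alpha)\bigr).
\]
Now apply \eqref{eq:cut}.
\end{proof}

\begin{Prop}\label{prop:maps}
Let $y_0$ be a regular value with preimages $x_0,\dots,x_k$, and let $\tau_i$ be a
path from $x_0$ to $x_i$. Then
\[
  \lor f_*\alpha=\sum_{i=0}^k\deg(f)_{x_i}\,T_{[f\tau_i]}(f\times f)_*\lor\alpha.
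\]
\end{Prop}

\begin{proof}
Choose an evenly covered ball $W\ni y_0$, a ball $V\subseteq W\setminus y_0$, and
a path $\lambda$ in $W$ from a point $y\in V$ to $y_0$. Let $\lambda_i$ be the
lift of $\lambda$ that ends at $x_i$, and let $z_i$ be its starting point. Put
$m_i=\deg(f)_{x_i}$, which is the degree of $f$ on the sheet containing $x_i$ and
$z_i$. Then $f^*\omega_y=\sum_im_i\omega_{z_i}$. Since $f(z_i)=y$ and
$H_*(E'_y)\cong H_*(E'_V)$, Lemma \ref{lem:nat} gives
\[
  \lor^yf_*\alpha=\sum_im_i\,f_*\lor^{z_i}\alpha.
\]
Apply $T_\lambda$ to both sides, and use $T_\lambda f_*=f_*T_{\lambda_i}$. The
families are parallel, so
\[
  \lor f_*\alpha=\sum_im_i\,f_*\lor^{x_i}\alpha
  =\sum_im_i\,f_*T_{\tau_i}\lor\alpha
  =\sum_im_i\,T_{[f\tau_i]}(f\times f)_*\lor\alpha.\qedhere
\]
\end{proof}

Lemma \ref{lem:nat} does not require a regular value. It therefore gives the
following common generalisation of \cite[Corollaries 4.4 and 4.5]{Cli25} for
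$n>1$, without the theorems of Hopf and Kneser that are used there to deform $f$.

\begin{Cor}
If $f$ is surjective on fundamental groups, then
$\lor\circ f_*=\deg(f)\,(f\times f)_*\circ\lor$. This applies when $f$ has degree
one, and when $N$ is simply connected.
\end{Cor}

\begin{proof}
Choose any ball $V\subseteq N\setminus y_0$ and $y\in V$. Poincar\'e duality
$H^n_c(f^{-1}V)\cong H_0(f^{-1}V)$ \cite[Theorem 3.35]{Hat02} takes $\omega_z$ to
the class of $z$. So $f^*\omega_y$ is a finite sum $\sum_im_i\omega_{z_i}$.
Passing to $H^n(M)$ shows that $\sum_im_i=\deg(f)$.

Choose paths $\tau_i$ from $x_0$ to $z_i$, paths $\mu_i$ in $V$ from $f(z_i)$ to
$y$, and a path $\lambda$ from $y$ to $y_0$. By Lemma \ref{lem:nat} and
\eqref{eq:T},
\[
  \lor f_*\alpha=\sum_im_i\,T_{h_i}(f\times f)_*\lor\alpha,
  \qquad h_i=[(f\tau_i)\mu_i\lambda]\in\pi_1(N,y_0).
\]
Each $h_i$ comes from $\pi_1(M,x_0)$, so $T_{h_i}$ fixes $(f\times f)_*\lor\alpha$
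by Corollary \ref{cor:inv}. For the last statement, note that a map of degree one
cannot lift to a connected covering of $N$ with more than one sheet.
\end{proof}

\subsection{Universal Covering}
Let $\pi=\pi_1(M,x_0)$ be finite. We orient the universal covering
$p\colon\widetilde M\to M$ so that all local degrees are $1$. We write
$\Omega_gM$ for the component of $\Omega M$ belonging to $g\in\pi$.

\begin{Prop}\label{prop:cover}
The map $(\beta_g)\mapsto\sum_gg\cdot p_*\beta_g$ is an isomorphism
$\bigoplus_{g\in\pi}H_*(\Omega\widetilde M)\to H_*(\Omega M)$, and
\[
  \lor(g\cdot p_*\beta)=\sum_{h\in\pi}g\cdot T_h(p\times p)_*\lor\beta.
\]
If $\lor\beta=\sum_i\gamma_i\times\delta_i$, the right side is
$\sum_{h,i}g\,p_*(\gamma_i)\,h\times h^{-1}p_*(\delta_i)$.
\end{Prop}

\begin{proof}
Path lifting identifies $\Omega\widetilde M$ with $\Omega_1M$, and multiplication
by a loop in the class $g$ is a homotopy equivalence $\Omega_1M\to\Omega_gM$. This
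proves the first statement. The class $\lor(g)$ has negative degree and so
vanishes. Hence $\lor(g\cdot p_*\beta)=g\cdot\lor(p_*\beta)$ by Proposition
\ref{prop:sull}. Now apply Proposition \ref{prop:maps} to $p$. The classes
$[p\tau_i]$ run exactly once through $\pi$.
\end{proof}

\section{Quotients of Spheres}

In this section a finite group $G$ acts freely on $S^n$, preserving the
orientation. We put $M=S^n/G$ and identify $G$ with $\pi_1(M,x_0)$. A self-map of
$S^n$ without fixed points has degree $(-1)^{n+1}$, so $n$ is odd if $G\neq1$.

\begin{Prop}\label{prop:quot}
The class $x=p_*u$ is central, $H_*(\Omega M)=\Z[G][x]$, and
\[
  \lor(gx^k)=\sum_{i+j=k-1}\ \sum_{h\in G}(-1)^{(n-1)i}\,gh^{-1}x^i\otimes hx^j.
\]
\end{Prop}

\begin{proof}
By Proposition \ref{prop:cover} and Example \ref{ex:sphere}, the classes $gx^k$
form a basis of $H_*(\Omega M)$. So we may identify $\times$ with $\otimes$, and
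the same two results give
\begin{equation}\label{eq:quot}
  \lor(gx^k)=\sum_{i+j=k-1}\ \sum_{h\in G}(-1)^{(n-1)i}\,gx^ih\otimes h^{-1}x^j.
\end{equation}
The class $g^{-1}xg$ lies in $H_{n-1}(\Omega_1M)=\Z x$. By Proposition
\ref{prop:sull},
\[
  \lor(g^{-1}xg)=\sum_{h\in G}g^{-1}h\otimes h^{-1}g=\lor(x).
\]
As $\lor(x)$ has infinite order, $g^{-1}xg=x$. Thus $x$ is central, and
\eqref{eq:quot} is the stated formula with $h$ replaced by $h^{-1}$.
\end{proof}

\begin{Rem}\label{rem:corr}
The sign $(-1)^{(n-1)i}$ is not displayed in \cite{Cli25}. It matters only for
$G=1$ and even $n$, where it is forced by the Koszul sign in the Sullivan
relation.

The paths $\tau_i$ in Theorem \ref{thm:B} are printed in \cite{Cli25} as running
from $x_i$ to $x_0$, but the proof there uses them in our direction. The
direction matters. For a covering $S^n/H\to S^n/G$ and the class $x$, the formula
holds exactly when the $[f\tau_i]$ represent the cosets $Hg$. Their inverses need
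not do so if $H$ is not normal.
\end{Rem}

\subsection{The Free Loop Space}
Assume that $G\neq1$, so that $n\geq3$ is odd. The components of the free loop
space correspond to the conjugacy classes of $G$. Fix $g\in G$, let $C=C_G(g)$ be
its centraliser, and put $Q=S^n/C$.

\begin{Prop}\label{prop:free}
We have $H_m(\Lambda_{[g]}M)\cong\bigoplus_{l\geq0}H_{m-l(n-1)}(Q)$ for all $m$.
\end{Prop}

\begin{proof}
Let $P$ be the space of paths $\gamma$ in $S^n$ with $\gamma(1)=g\gamma(0)$.
Lifting loops identifies $\Lambda_{[g]}M$ with $P/C$. Evaluation at $0$ gives a
fibration $q\colon P/C\to Q$ with fibre $\Omega_gM\simeq\Omega S^n$. The group
$\pi_1(Q)=C$ acts on the homology of the fibre by conjugation, hence trivially by
Proposition \ref{prop:quot}.

Since $g$ has degree one, there is a homotopy from the identity to $g$, that is,
a section of the evaluation $P\to S^n$. So the covering $S^n\to Q$ factors through
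$q$, and $q^*$ is injective on $H^n(Q)=\Z$.

For odd $n$, the ring $H^*(\Omega S^n)$ has a basis $w_l$, $l\geq0$, with
$|w_l|=l(n-1)$ and $w_1^l=l!\,w_l$
\cite[Proposition 3.22 and Theorem 4J.1]{Hat02}. In the cohomology Leray-Serre
spectral sequence of $q$, the only possible differentials are the $d_n(w_l)$, and
they lie in groups isomorphic to $H^n(Q)=\Z$. Injectivity of $q^*$ gives
$d_n(w_1)=0$. Then $l!\,d_n(w_l)=d_n(w_1^l)=0$, so $d_n(w_l)=0$ for all $l$.

Thus each $w_l$ extends to $P/C$. Multiplication by these extensions defines a map
\[
  \bigoplus_{l\geq0}H^{m-l(n-1)}(Q)\to H^m(P/C).
\]
It is an isomorphism on the associated graded groups, and hence an isomorphism.
The base and the fibre, and therefore $P/C$, have finitely generated homology in
each degree. The universal coefficient theorem now gives the claim.
\end{proof}

\begin{Rem}\label{rem:ses}
For $2\leq i\leq n$ and $k\geq0$, and also for $i=1$ and $k=0$, the proposition
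yields a split short exact sequence
\[
  0\to H_{i-(n-1)}(Q)\to H_{i+k(n-1)}(\Lambda_{[g]}M)\to H_i(Q)\to0.
\]
This is the sequence of \cite[Corollary 5.4]{Cli25}, and every positive degree is
covered. The case $i=1$, $k\geq1$, which is also listed there, has to be omitted.
It concerns the same degree as the case $(n,k-1)$, and the group has the
additional summand $H_n(Q)=\Z$.
\end{Rem}

\begin{thebibliography}{CHO20}

\bibitem[BS53]{BS53}
R.~Bott and H.~Samelson.
On the Pontryagin product in spaces of paths.
\emph{Comment. Math. Helv.} 27:320--337, 1953.

\bibitem[CHO20]{CHO20}
K.~Cieliebak, N.~Hingston, and A.~Oancea.
Poincar\'e duality for loop spaces.
arXiv:2008.13161.

\bibitem[Cli25]{Cli25}
J.~Clivio.
The Goresky-Hingston coproduct on based loop spaces.
arXiv:2510.23812.

\bibitem[CS99]{CS99}
M.~Chas and D.~Sullivan.
String topology.
arXiv:math/9911159.

\bibitem[EK71]{EK71}
R.~D. Edwards and R.~C. Kirby.
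Deformations of spaces of imbeddings.
\emph{Ann. of Math.} 93(1):63--88, 1971.

\bibitem[GH09]{GH09}
M.~Goresky and N.~Hingston.
Loop products and closed geodesics.
\emph{Duke Math. J.} 150(1):117--209, 2009.

\bibitem[Hat02]{Hat02}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem[Hin10]{Hin10}
N.~Hingston.
Loop products on connected sums of projective spaces.
In \emph{A Celebration of the Mathematical Legacy of Raoul Bott}, pages 161--175, 2010.

\bibitem[Mei11]{Mei11}
L.~Meier.
Spectral sequences in string topology.
\emph{Algebr. Geom. Topol.} 11, 2011. arXiv:1001.4906.

\bibitem[Sul04]{Sul04}
D.~Sullivan.
Open and closed string field theory interpreted in classical algebraic topology.
\emph{London Math. Soc. Lecture Note Ser.} 308:344--357, 2004.

\end{thebibliography}

\end{document}
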